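\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\EO}{E\mathcal{O}_{\sC}}
\newcommand{\EA}{E\mathcal{A}_{\sC}}
\newcommand{\lO}{\lambda_{\mathcal{O}}}
\newcommand{\lA}{\lambda_{\mathcal{A}}}
\newcommand{\LS}{\Lambda_{\Sigma}}
\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}

\title{Induction formulae via geometric series\\ and Fourier transforms}
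\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Bahran's formulae for the series Lefschetz invariants of
Dwyer's subgroup and centralizer decomposition categories, and of his centralizer
induction formula over an arbitrary commutative ring. Both invariants come from one
product of geometric series. The induction formula was originally deduced from
Dress's induction theorem. We prove that theorem too, using the Fourier transform
on a finite abelian group and a $2\times2$ matrix identity.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a finite group $G$, a commutative ring $R$ with $1$, and a conjugation-closed
set $\sC$ of subgroups of $G$. By Artin's theorem, the trivial character of $G$ is
a rational combination of permutation characters induced from cyclic subgroups,
and Brauer \cite{Bra} determined such a combination. Conlon \cite{Con} and Dress
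\cite{Dr1} found the subgroups that are needed over other rings, and Webb
\cite{Web} made the coefficients explicit. Bahran \cite{Bah} then recognized these
coefficients as sums of divergent series attached to a category, and obtained a new
formula by changing the category. Our purpose is to prove his results by more
elementary means.

Let $\Omega(G)$ be the \textbf{rational Burnside ring}. Dwyer \cite{Dwy} attached
two $G$-categories $\EO$ and $\EA$ to $\sC$. The \textbf{series Lefschetz
invariant} $\LS$ of such a category is the alternating sum in $\Omega(G)$ of the
cells of its nerve, regularized by a generating function. The definitions are
recalled in Section~\ref{sec:lef}. Adjoining a top element $\infty$, or a bottom
element $-\infty$, to $\sC$ gives posets $\sC_+$ and $\sC_-$. Using their M\"obius
functions, put
\[
 \lO=\sum_{H\in\sC}\frac{-\mu_{\sC_+}(H,\infty)}{|G:H|}\,[G/H],
 \qquad
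 \lA=\sum_{H\in\sC}\frac{-\mu_{\sC_-}(-\infty,H)}{|G:C_G(H)|}\,[G/C_G(H)].
\]
The next three theorems carry the same letters as in \cite{Bah}.

\begin{thmx}\label{A}
The invariant $\LS(\EO)$ exists and equals $\lO$.
\end{thmx}

\begin{thmx}\label{B}
The invariant $\LS(\EA)$ exists and equals $\lA$.
\end{thmx}

Let $A_R(G)$ be the Grothendieck ring of finitely generated $RG$-modules under
$\oplus$ and $\otimes_R$, tensored with $\Q$. Let $\sD_R$ consist of the subgroups
$K\le G$ such that $K$ is cyclic, or $K/O_p(K)$ is cyclic for some prime $p$ with
$pR\ne R$. As usual, $O_p(K)$ is the largest normal $p$-subgroup of $K$.

\begin{thmx}\label{C}
If $C_G(K)\in\sC$ for every $K\in\sD_R$, then in $A_R(G)$ we have
\[
 R=\sum_{H\in\sC}\frac{-\mu_{\sC_-}(-\infty,H)}{|G:C_G(H)|}\,\ind_{C_G(H)}^G(R).
\]
\end{thmx}

Write $\rho\colon\Omega(G)\to A_R(G)$ for the $\Q$-algebra homomorphism
$[X]\mapsto[RX]$, so that the conclusion of Theorem~\ref{C} reads $\rho(\lA)=1$.
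Write $m_K\colon\Omega(G)\to\Q$ for the \textbf{mark} homomorphism
$[X]\mapsto|X^K|$. The substantial input to Theorem~\ref{C} is the following form
of Dress's induction theorem \cite{Dr1}. It is quoted in \cite{Bah} and proved
here.

\begin{thmx}\label{D}
If $x\in\Omega(G)$ satisfies $m_K(x)=0$ for all $K\in\sD_R$, then $\rho(x)=0$.
\end{thmx}

\subsection{Outline}
The logical dependencies are
\[
\begin{array}{rcl}
 \text{Theorem~\ref{pre}}&\Longrightarrow&\text{Theorems~\ref{A} and \ref{B}},\\[2pt]
 \text{Lemmas~\ref{ideal}, \ref{count}, \ref{fourier}}&\Longrightarrow&\text{Theorem~\ref{D}},\\[2pt]
 \text{Theorem~\ref{D} and Lemma~\ref{marks}}&\Longrightarrow&\text{Theorem~\ref{C}}.
\end{array}
\]
Both of Dwyer's categories are preorders. In the generating function of a preorder,
an isomorphism class with $s$ objects contributes a factor $s/(1-(s-1)t)$, and this
factor is $1$ at $t=-1$. That observation proves Theorems~\ref{A} and~\ref{B}.

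For Theorem~\ref{D} we regard the augmentation ideal of $(\Z/n)G$ and its dual as
finite $G$-sets. The Fourier transform compares their permutation modules, while
their marks at $K$ compare $\gcd(n,|K|)$ with $|\Hom(K,\Z/n)|$. These two numbers
are enough to recognize the groups in $\sD_R$.

Apart from elementary facts about finite abelian groups and their characters, the
only result quoted in the proofs of Theorems~\ref{A}--\ref{D} is Burnside's theorem
on marks. Sections~\ref{sec:gro} and~\ref{sec:green} are not needed for these
proofs. They supply the two more general statements of \cite{Bah}, on Grothendieck
constructions and on Green functors.

\subsection{Related work}
The proof in \cite{Bah} develops M\"obius inversion for non-skeletal categories and
applies it to Grothendieck constructions. It then uses the weightings of
Jacobsen--M{\o}ller \cite{JM}, the equivalence invariance of Leinster's Euler
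characteristic, a vanishing result of Boltje \cite{Bol}, and Dress's theorem. None
of these is assumed below. Our arguments have the following antecedents.
\begin{enumerate}
\item The regularized sum is due to Berger--Leinster \cite{BL}, and its equivariant
version to Bahran. Section~\ref{sec:gro} condenses their arguments. Counting words
without equal neighbours, as we do in Theorem~\ref{pre}, is standard; see the
Smirnov words in \cite{FS}.
\item Testing induction formulae on marks is the classical Burnside ring method
\cite{Con,Web,The}. Section~\ref{sec:green} follows it, and the vanishing shown
there is \cite[Proposition 6.4]{Bol}.
\item Conlon's local case of Theorem~\ref{D} is usually proved with modular
representation theory; see \cite[\S\S5.5--5.6]{Ben} or \cite[\S81B]{CR}. Other
routes to Dress's theorem use multiplicative induction \cite{Dr2}, or theorems of
Bouc and Oliver on contractible complexes \cite[\S5]{KW}.
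\item It is well known that a finite module and its dual have the same permutation
character. The Gassmann triples formed by points and hyperplanes are a familiar
variant. The matrix in Lemma~\ref{fourier} is the tensor product of two matrix
factorizations \cite{Yos}. We have not found these ingredients used to prove
Theorem~\ref{D} in the literature.
\end{enumerate}
Bahran asks in \cite[\S3.1]{Bah} whether the appeal to Dress's theorem can be
replaced by an argument with the chain complexes of $\EO$ and $\EA$. We remove that
appeal by a different method, so the question about those complexes is not settled
here.

\section{M\"obius function and Lefschetz invariant}\label{sec:lef}

\subsection{Series Lefschetz invariant of a preorder}

\begin{defn}[{\cite[\S2.5]{Bah}}]
For a finite $G$-category $\cat E$, let $\cat E_n$ be the $G$-set of strings of $n$
composable non-identity morphisms, with $\cat E_0$ the set of objects. Put
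$f_{\cat E}(t)=\sum_{n\ge0}[\cat E_n]\,t^n$. If the coordinates of $f_{\cat E}$ in
a basis of $\Omega(G)$ are rational functions without a pole at $-1$, we define
$\LS(\cat E)=f_{\cat E}(-1)$.
\end{defn}

Abbreviate $\av H=[G/H]/|G:H|$. Summing over one orbit at a time shows that every
finite $G$-set $X$ satisfies
\begin{equation}\label{orbits}
 [X]=\sum_{x\in X}\av{G_x},
\end{equation}
where $G_x$ is the stabilizer of $x$.

For a finite poset $P$, adjoin a top element $\infty$ and put
$w(p)=-\mu(p,\infty)$ for $p\in P$. The recursion defining $\mu$ says that
\begin{equation}\label{rec}
 \sum_{q\in P,\ q\ge p}w(q)=1\qquad(p\in P).
\end{equation}
Iterating $w(p)=1-\sum_{q>p}w(q)$ gives Hall's formula, a sum over chains in $P$:
\begin{equation}\label{hall}
 w(p)=\sum_{p=p_0<\dots<p_k}(-1)^k.
\end{equation}
For $P=\sC$ we have $w(H)=-\mu_{\sC_+}(H,\infty)$. For the opposite poset
$P=\sC^{\mathrm{op}}$ we have $w(H)=-\mu_{\sC_-}(-\infty,H)$.

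\begin{thm}\label{pre}
Let $\cat E$ be a finite preorder with a $G$-action, such that $x\le y$ implies
$G_x\subseteq G_y$. Let $P$ be its poset of isomorphism classes, and let $S(p)$ be
the stabilizer shared by the objects in the class $p$. Then $\LS(\cat E)$ exists,
and
\[
 \LS(\cat E)=\sum_{p\in P}w(p)\av{S(p)}.
\]
\end{thm}

\begin{proof}
An element of $\cat E_n$ is a sequence $x_0\le\dots\le x_n$ with distinct
neighbours, and its stabilizer is $G_{x_0}$. The classes it visits form a chain
$p_0<\dots<p_k$. It therefore consists of $k+1$ runs, one inside each class, joined
by $k$ steps. Once the chain is fixed, the runs can be chosen independently. If
$p_i$ has $s_i$ objects, it contains $s_i(s_i-1)^j$ runs with $j$ steps. So
\eqref{orbits} gives
\[
 f_{\cat E}(t)=\sum_{p_0<\dots<p_k}
 t^k\Biggl(\,\prod_{i=0}^k\frac{s_i}{1-(s_i-1)t}\Biggr)\av{S(p_0)}.
\]
This is a finite sum, and each fraction equals $1$ at $t=-1$. Now
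apply~\eqref{hall}.
\end{proof}

\subsection{The two decomposition categories}

\begin{proof}[Proof of Theorem~\ref{A}]
The objects of $\EO$ are the pairs $(H,a)$ with $H\in\sC$ and $a\in G/H$, and $G$
acts on $a$. A morphism $(H,a)\to(L,b)$ is a $G$-map $G/H\to G/L$ taking $a$ to
$b$. There is at most one such map, and there is one exactly when
$G_a\subseteq G_b$. Thus Theorem~\ref{pre} applies. The map $(H,a)\mapsto G_a$
identifies $P$ with $\sC$, and $S(H)=H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The objects of $\EA$ are the pairs $(H,gC_G(H))$ with $H\in\sC$ and $g\in G$. We
write such an object as $(H,i)$, where $i\colon H\to G$ is the embedding
$h\mapsto ghg^{-1}$. The group acts by conjugating $i$, so the stabilizer of
$(H,i)$ is $C_G(i(H))$. A morphism $(H,i)\to(L,j)$ is a homomorphism
$c\colon L\to H$, induced by conjugation in $G$, with $ic=j$. The only candidate is
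$c=i^{-1}j$, which works exactly when $j(L)\subseteq i(H)$. Taking centralizers
reverses inclusions, so Theorem~\ref{pre} applies. The map $(H,i)\mapsto i(H)$
identifies $P$ with $\sC^{\mathrm{op}}$, and $S(H)=C_G(H)$.
\end{proof}

\subsection{General Grothendieck constructions}\label{sec:gro}

Let $\cat C$ be a finite category and put $z(x,y)=|\cat C(x,y)|$. Assume that the
matrix $z$ becomes invertible when restricted to one object from each isomorphism
class. This is the condition called \textbf{skeletal M\"obius inversion} in
\cite{Bah}. There is then a unique function $k$, constant on isomorphism classes,
with $\sum_y z(x,y)k(y)=1$ for all objects $x$. It is called the \textbf{skeletal
weighting}.

Given a functor $F$ from $\cat C$ to finite $G$-sets, the $G$-category
$\int_{\cat C}F$ has as objects the pairs $(x,a)$ with $a\in F(x)$. Its morphisms
$(x,a)\to(y,b)$ are the morphisms $\varphi\colon x\to y$ with $F(\varphi)(a)=b$.

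\begin{thm}[{\cite[\S2.6]{Bah}}]
The invariant $\LS(\int_{\cat C}F)$ exists and equals $\sum_x k(x)[F(x)]$.
\end{thm}

\begin{proof}
Let $u_x(t)$ count, by length, the strings of non-identity morphisms of $\cat C$
that start at $x$. Such a string lifts uniquely to $\int_{\cat C}F$ once an initial
element of $F(x)$ is chosen. Hence the series to be evaluated is
$\sum_x u_x(t)[F(x)]$. Removing the first morphism of a string gives
$u_x=1+t\bigl(\sum_y z(x,y)u_y-u_x\bigr)$, that is,
\[
 (1+t)u_x-t\sum_y z(x,y)u_y=1.
\]
It follows that $u_x$ depends only on the class of $x$. So these equations form a
square linear system with one unknown for each class. At $t=-1$ its matrix is the
restriction of $z$ with the columns multiplied by the class sizes, which is
invertible. By Cramer's rule each $u_x$ is rational with no pole at $-1$. Setting
$t=-1$ in the equations gives $u_x(-1)=k(x)$.
\end{proof}

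\section{Explicit induction formulae}

\subsection{Marks}
\textbf{Burnside's theorem} \cite[\S5.4]{Ben} states that the marks $m_K$, with $K$
running over the conjugacy classes of subgroups, identify the $\Q$-algebra
$\Omega(G)$ with a product of copies of $\Q$.

\begin{lem}\label{ideal}
Let $J$ be an ideal of $\Omega(G)$ and $\sD$ a set of subgroups. Suppose that for
each subgroup $K\notin\sD$ some $y\in J$ has $m_K(y)\ne0$. Then $J$ contains every
element whose marks vanish on $\sD$.
\end{lem}

\begin{proof}
An ideal in a finite product of fields contains each factor onto which it projects
nontrivially.
\end{proof}

\begin{lem}\label{marks}
If $K\in\sC$, then $m_K(\lO)=1$. If $C_G(K)\in\sC$, then $m_K(\lA)=1$.
\end{lem}

\begin{proof}
Both elements have the form $\lambda=\sum_{H\in P}w(H)\av{S(H)}$. For $\lO$ we have
$P=\sC$ and $S(H)=H$, and for $\lA$ we have $P=\sC^{\mathrm{op}}$ and
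$S(H)=C_G(H)$. For any subgroup $L$, the number $m_K\av L$ is the proportion of
elements $g\in G$ with $K\subseteq gLg^{-1}$. Since $S$ commutes with conjugation
and $w$ is invariant under it,
\[
 m_K(\lambda)=\frac1{|G|}\sum_{g\in G}\ \sum_{H:\,K\subseteq S(gHg^{-1})}w(H)
 =\sum_{H:\,K\subseteq S(H)}w(H).
\]
The last sum runs over $H\supseteq K$ in the first case, and over
$H\subseteq C_G(K)$ in the second. In both cases it is $1$ by~\eqref{rec}.
\end{proof}

\subsection{Representations}
For $n\ge1$, let $G$ act by left translation on the functions $G\to\Z/n$. Let $V_n$
be the group of functions whose values sum to zero, and let $W_n$ be the group of
all functions modulo the constants. Regarding both as finite $G$-sets, put
\[
 y_n=[V_n]-[W_n]\in\Omega(G).
\]

\begin{lem}\label{count}
For every subgroup $K$,
\[
 m_K(y_n)=n^{|G:K|-1}\bigl(\gcd(n,|K|)-|\Hom(K,\Z/n)|\bigr).
\]
\end{lem}

\begin{proof}
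Put $r=|G:K|$. A $K$-fixed element of $V_n$ is given by its values $c_1,\dots,c_r$
on the cosets $Kg$, subject to $|K|(c_1+\dots+c_r)=0$. There are
$n^{r-1}\gcd(n,|K|)$ solutions.

A function $u$ represents a $K$-fixed element of $W_n$ exactly when
$u(kg)=u(g)+\chi(k)$ for all $k\in K$ and $g\in G$, for some
$\chi\colon K\to\Z/n$. Such a $\chi$ must be a homomorphism. For each homomorphism
$\chi$, the values of $u$ on $r$ coset representatives can be chosen freely and
determine $u$. Dividing by the $n$ constants leaves $n^{r-1}|\Hom(K,\Z/n)|$ fixed
elements.
\end{proof}

\begin{lem}\label{fourier}
If $a,b\ge1$ are integers with $aR+bR=R$, then $\rho(y_ay_b)=0$.
\end{lem}

\begin{proof}
Let $\zeta\in\mathbb C$ be a primitive $ab$-th root of unity, and put
$T=R\otimes_\Z\Z[\zeta]$. As an $RG$-module, a permutation module $TX$ is a sum of
$[\Q(\zeta):\Q]$ copies of $RX$. Since $A_R(G)$ is a $\Q$-vector space, it suffices
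to give an isomorphism of $TG$-modules
\begin{equation}\label{iso}
 T[V_a\times V_b]\oplus T[W_a\times W_b]\;\cong\;
 T[W_a\times V_b]\oplus T[V_a\times W_b].
\end{equation}

Let $n\in\{a,b\}$ and $\zeta_n=\zeta^{ab/n}$. The dot product
$v\cdot u=\sum_g v(g)u(g)$ is a $G$-invariant perfect pairing
$V_n\times W_n\to\Z/n$. It gives $G$-equivariant Fourier transforms
\[
 F_n\colon TV_n\to TW_n,\quad v\mapsto\sum_{u\in W_n}\zeta_n^{\,v\cdot u}\,u,
 \qquad
 F_n'\colon TW_n\to TV_n,\quad u\mapsto\sum_{v\in V_n}\zeta_n^{-v\cdot u}\,v.
\]
By orthogonality of characters, which holds in $\Z[\zeta]$ and hence in $T$, both
$F_n'F_n$ and $F_nF_n'$ are multiplication by $|V_n|=|W_n|=n^{|G|-1}$.

Choose $r,s\in R$ with $ra^{|G|-1}+sb^{|G|-1}=1$. Identify $T[X\times Y]$ with
$TX\otimes_T TY$. Let $\alpha=F_a$ and $\alpha'=rF_a'$ act on the first factor, and
let $\beta=F_b$ and $\beta'=sF_b'$ act on the second. Maps acting on different
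factors commute. Moreover $\alpha'\alpha$ and $\alpha\alpha'$ are the scalar
$ra^{|G|-1}$, while $\beta'\beta$ and $\beta\beta'$ are the scalar $sb^{|G|-1}$.
Therefore
\[
 \begin{pmatrix}\alpha&-\beta'\\ \beta&\alpha'\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}\alpha'&\beta'\\ -\beta&\alpha\end{pmatrix}
\]
are mutually inverse maps between the two sides of~\eqref{iso}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $K\notin\sD_R$. By Lemma~\ref{ideal} with $J=\ker\rho$, and
Lemma~\ref{fourier}, it suffices to find $a,b\ge1$ with $aR+bR=R$ such that
$m_K(y_a)$ and $m_K(y_b)$ are both nonzero.

Call a prime $q$ \textbf{bad} if $m_K(y_n)\ne0$ for some power $n$ of $q$. If $q$
is not bad, Lemma~\ref{count} gives $|\Hom(K,\Z/n)|=\gcd(n,|K|)$ for every power
$n$ of $q$. Let $|K|_q$ be the $q$-part of $|K|$. The case $n=|K|_q$ shows that the
Sylow $q$-subgroup of $K/[K,K]$ has order $|K|_q$, and the case $n=q$ shows that it
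is cyclic. Hence $K$ has a cyclic quotient of order
$\prod_{q\text{ not bad}}|K|_q$.

As $K$ is not cyclic, there is a bad prime. If there are two bad primes, take $a$
and $b$ to be powers of them witnessing that they are bad. These are coprime
integers, so $aR+bR=R$. If $p$ is the only bad prime, the kernel of our cyclic
quotient is a $p$-group, so $K/O_p(K)$ is cyclic. Then $K\notin\sD_R$ forces
$pR=R$, and we take $a=b$ to be a power of $p$ witnessing that $p$ is bad.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemma~\ref{marks}, the marks of $\lA-1$ vanish on $\sD_R$. So $\rho(\lA)=1$ by
Theorem~\ref{D}.
\end{proof}

The same two sentences, with $\lO$ in place of $\lA$, prove Webb's formula
$\rho(\lO)=1$ whenever $\sD_R\subseteq\sC$.

\begin{ex}
Let $G$ be the Klein four-group, with subgroups $H_1,H_2,H_3$ of order $2$. Then
$V_2$ consists of two fixed points and the three orbits $G/H_i$, while $W_2$
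consists of four fixed points and one free orbit. So
\[
 y_2=[G/H_1]+[G/H_2]+[G/H_3]-2[G/G]-[G/1]
\]
is the classical Brauer relation for this group.
\end{ex}

\begin{rem}
The formulae for group (co)homology and for $p$-completed classifying spaces in
\cite[\S3.1]{Bah} are corollaries of Theorem~\ref{C}, obtained by applying
$\operatorname{Ext}$ or $\operatorname{Tor}$, and a lemma of Minami, respectively.
We leave those deductions as they are.
\end{rem}

\subsection{Green functors}\label{sec:green}
Let $A$ be a $\Q$-Green functor for $G$. The assignments
$[H/L]\mapsto\ind_L^H(1)$ define $\Q$-algebra homomorphisms
$f_H\colon\Omega(H)\to A(H)$ that commute with restriction and induction
\cite[Proposition 6.1]{The}. A subgroup $K$ is \textbf{primordial} if
$A(K)\ne\sum_{L<K}\ind_L^K A(L)$. The first statement below is due to Th\'evenaz
\cite[Corollary 7.4]{The}, and the second to Bahran \cite[\S3]{Bah}.

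\begin{thm}
If $\sC$ contains every primordial subgroup, then $f_G(\lO)=1$. If $\sC$ contains
the centralizer of every primordial subgroup, then $f_G(\lA)=1$.
\end{thm}

\begin{proof}
By Lemmas~\ref{ideal} and~\ref{marks}, it suffices to find, for each
non-primordial $K$, an element $y\in\ker f_G$ with $m_K(y)\ne0$. Write
$1=\sum_{L<K}\ind_L^K(a_L)$ in $A(K)$. Let $e\in\Omega(K)$ have mark $1$ at $K$ and
mark $0$ at every proper subgroup. Then $\res^K_Le=0$ for $L<K$, so the Frobenius
axiom gives
\[
 f_K(e)=\sum_{L<K}\ind_L^K\bigl(f_L(\res_L^Ke)\,a_L\bigr)=0.
\]
Thus $y=\ind_K^Ge$ lies in $\ker f_G$. Every finite $K$-set $X$ satisfies
$|(G\times_KX)^K|=|N_G(K):K|\,|X^K|$, so $m_K(y)=|N_G(K):K|\ne0$.
\end{proof}

\end{document}
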